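# Complexity of a Lattice Gauge Theory with Fermionic Matter – The Minimal Quantum Simulator Is a Universal Quantum Computer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smith, Kovrizhin, Moessner and Knolle mapped the gauge-field correlators of a $\mathbb Z_2$ lattice gauge theory to Loschmidt echoes in a binary potential. They suggested that, for interacting fermions, measuring these echoes would outperform classical computers. We prove this for worst-case quenches, assuming $\mathsf{BPP}\ne\mathsf{BQP}$, and locate the boundary exactly. Let $J$, $h$ and $V$ be the fixed hopping, star coupling and nearest-neighbour interaction. In every dimension, estimating gauge-field correlators is classically easy if $JhV=0$ and $\mathsf{BQP}$-complete otherwise. The Hamiltonian is translation invariant and time independent, and no coupling is tuned. A quantum circuit is stored in the initial state, and its acceptance probability appears as the expectation value of one gauge spin.

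## I. Introduction

Quantum simulators of lattice gauge theories are built in the expectation that real-time gauge dynamics is classically intractable [1]. One of the simplest proposals is that of Smith, Kovrizhin, Moessner and Knolle [2]. In their model, conserved charges act on spinless fermions as a binary potential. This mechanism underlies disorder-free localization [3], since observed in a related model on a quantum processor [4]. Ref. [2] shows that gauge-field correlators are Loschmidt echoes, measurable by Ramsey interferometry. Without interactions the echo is a determinant. With interactions it was expected to be hard, but we know of no proof.

Existing universality theorems do not cover this model. Childs, Gosset and Webb [5] and Bao et al. [6] scatter wave packets on a graph designed for each circuit. Thompson et al. [7] tune weak couplings between spin chains, and Jordan et al. [8] drive a scalar field with time-dependent sources. The translation-invariant chain of Nagaj and Wocjan [9] has a purpose-built interaction. Recent results on impurity models use a purpose-built 24-mode interaction [10] or a specially constructed bath [11]. The recent QMA-hardness of qubit chains [12] uses tuned local fields. In the gauge theory the lattice is regular, the couplings are constants, and the fermion Hamiltonian has only one free sign per site.

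Here we show that this is enough. First, a dilute pattern of charges makes the spinless fermions simulate a two-flavour Hubbard chain with programmable velocities. Second, collisions on this single line execute any circuit. Third, one gauge spin reads out the result. Computing with wave packets follows Refs. [5,6], the collision gate is known [6,13], and the rotations obtained from partial swaps are due to Refs. [14,15]. The reduction from a binary potential of fixed strength, the layout and the gauge-field readout are the new ingredients.

## II. $\mathbb Z_2$ Lattice Gauge Theory with Interacting Fermionic Matter

On a box in $\mathbb Z^d$, $d\ge1$, with open boundaries, the interacting model of Ref. [2] is

$$
\hat H=-J\sum_{\langle ij\rangle}\hat\sigma^z_{ij}(\hat f_i^\dagger\hat f_j+\mathrm{h.c.})-h\sum_i\hat A_i-K\sum_p\hat B_p+V\sum_{\langle ij\rangle}\hat n_i\hat n_j . \tag{1}
$$

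Here $\hat A_i$ is the product of $\hat\sigma^x$ on the links at site $i$, and $\hat B_p$ is the product of $\hat\sigma^z$ around plaquette $p$. The couplings are fixed real numbers whose digits are computable in polynomial time. The charges $\hat q_j=\hat A_j(-1)^{\hat n_j}$ are conserved.

We consider quenches from

$$
|\Psi\rangle\propto\prod_{j\in F}(1+q_j\hat q_j)\,|\!\uparrow\uparrow\cdots\rangle\otimes|\psi\rangle . \tag{2}
$$

The state $\psi$ is an $N$-fermion Slater determinant, and Gauss's law $\hat q_j=q_j=\pm1$ is imposed on a proper subset $F$ of the sites. The quench studied numerically in Ref. [2] has $F=\emptyset$.

An instance of the *correlator problem* specifies the box, $F$ and its charges, the orbitals of $\psi$, a set $\Gamma$ of links, a time $t$ and an accuracy $\epsilon$. The box size, $t$ and $1/\epsilon$ are given in unary. The task is to estimate $\langle\hat\sigma^z_\Gamma(t)\rangle$ within $\epsilon$, where $\hat\sigma^z_\Gamma=\prod_{b\in\Gamma}\hat\sigma^z_b$. The decision version asks whether it is at least $2/3$ or at most $1/3$.

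**Theorem.** *Fix $d\geq1$ and $J,h,K,V$.*

*(a) If $JhV=0$, the correlator problem has a randomized classical polynomial-time algorithm.*

*(b) If $JhV\ne0$, it is $\mathsf{BQP}$-complete. Given a quantum circuit with acceptance probability $p_{\rm acc}$, a classical algorithm constructs an instance with a single link $b$ such that*

$$
|\langle\hat\sigma^z_b(t)\rangle-p_{\rm acc}|\le\epsilon . \tag{3}
$$

*The construction takes time polynomial in the circuit size and $1/\epsilon$. The same holds with $\langle\hat\sigma^z_b(t)\rangle$ replaced by the connected correlator $\langle\hat\sigma^z_b(t)\hat\sigma^z_{b'}(t)\rangle_c$ of two adjacent links.*

## III. Duality Mapping and Dynamical Correlation Functions

We rederive the mapping of Ref. [2] for the states (2). Let the box have $\mathcal L$ sites and let $\mathcal P_q=\prod_j(1+q_j\hat q_j)/2$. For $\prod_jq_j=(-1)^N$ define

$$
\mathcal U_q\psi=2^{(\mathcal L-1)/2}\,\mathcal P_q\,|\!\uparrow\uparrow\cdots\rangle\otimes|\psi\rangle .
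$$

A product of stars has zero expectation in the polarized state unless it contains no site or every site. Hence the $\mathcal U_q$ are isometries with orthogonal ranges.

Since $\hat H$ commutes with $\mathcal P_q$, and $\mathcal P_q\hat A_j=q_j(-1)^{\hat n_j}\mathcal P_q$, we have $\hat H\mathcal U_q=\mathcal U_q[H(q)+\mathrm{const}]$. The constant is independent of $q$, and

$$
H(q)=-J\sum_{\langle ij\rangle}(\hat f_i^\dagger\hat f_j+\mathrm{h.c.})+2h\sum_jq_j(\hat n_j-\tfrac12)+V\sum_{\langle ij\rangle}\hat n_i\hat n_j . \tag{4}
$$

Also $\hat\sigma^z_\Gamma\,\mathcal U_q=\mathcal U_{q^\Gamma}$, where $q^\Gamma$ is $q$ with the sign flipped at every site that meets an odd number of links of $\Gamma$. If such a site lies in $F$, the correlator vanishes. Otherwise

$$
\langle\hat\sigma^z_\Gamma(t)\rangle=\mathbb E_q\,\langle\psi|e^{\mathrm iH(q^\Gamma)t}e^{-\mathrm iH(q)t}|\psi\rangle . \tag{5}
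$$

The average is uniform over the $q$ that have the prescribed values on $F$ and the correct parity.

Part (a) follows. For $V=0$ each echo is a known phase times a determinant [2]. It has modulus at most one, so $O(\epsilon^{-2})$ samples suffice by Hoeffding's inequality. For $J=0$ the interaction cancels from the echo. For $h=0$ the echo equals one.

Membership in $\mathsf{BQP}$ also follows from (5). One samples $q$, prepares $\psi$ by Givens rotations, and runs a Hadamard test using Hamiltonian simulation [16].

For hardness we may assume $J,h,V>0$. A sublattice sign change of the fermions reverses $J$, and $q\to-q$ reverses $h$. Doing both and reversing $V$ sends $H(q)$ to $-H(q)$. Since $H(q)$ is real, this last sign is undone in the real part of the echo by conjugating $\psi$.

## IV. Quantum Simulation of a Hubbard Chain by Static Charges

We work with $N$ fermions on all of $\mathbb Z^d$ and return to a finite box in Sec. VI. Up to a constant,

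$$
H(q)=\sum_{i}\mathsf H_i+VW,\qquad \mathsf H=-J\,\mathrm{Adj}-g\,\mathbb 1_{\{q=-1\}},\qquad g=4h .
$$

Here $\mathrm{Adj}$ is the adjacency matrix, and $W=\sum_{i<j}W_{ij}$, where $W_{ij}$ projects particles $i,j$ onto neighbouring sites. Positive constants $c,C,\lambda,\mu,\nu$ depend only on $d$ and the couplings.

### Wells and double wells

Write a site as $(x,y)$ with $y\in\mathbb Z^{d-1}$. For $d\ge2$, put $q=-1$ on a guide $\mathbb Z\times Y$. The fixed cube $Y$ is large enough that the transverse operator $\mathsf H_\perp=-J\,\mathrm{Adj}-g\mathbb 1_Y$ binds a state; one site suffices for $d=2$. The transverse ground state is then isolated, simple and strictly positive. Fix $y_0\notin Y$. For $d=1$ there is no guide and $\mathsf H_\perp=0$.

Call this background $\mathsf H_0$. A *well* is an additional charge $q=-1$ on the row $y=y_0$, labelled by its $x$ coordinate. All other charges are $+1$.

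Below the spectrum of $\mathsf H_0$,

$$
(\mathsf H_0-E)^{-1}(x,x')=\frac{e^{-\hat\kappa|x-x'|}}{2J\sinh\hat\kappa},\qquad 2J\cosh\hat\kappa=\mathsf H_\perp-E . \tag{6}
$$

Let $G_E(x-x')$ be the $y_0y_0$ element of this operator. As $E$ rises to the band edge, $G_E(0)$ increases from $0$ to $\infty$. A single well therefore has one bound state below the edge, at the solution of $gG_E(0)=1$.

Shift this energy to zero, so that $\mathsf H_0\ge\gamma>0$. The normalized bound state is $\varphi_a=\mathcal N\mathsf H_0^{-1}|a\rangle$. Let $\kappa$ be the lowest eigenvalue of $\hat\kappa$ at this energy. Since it is isolated, (6) gives

$$
\|\varphi_a(x,\cdot)\|\le Ce^{-\kappa|x-a|},\qquad
\tau(r):=g\varphi_0(0)\varphi_0(r)=\mathcal N^2G_0(r)=\tau_0e^{-\kappa r}[1+O(e^{-\mu r})], \tag{7}
$$

with $\tau_0>0$.

We will use $M\ge N$ *double wells*, each consisting of two wells a distance $s$ apart. Put $\eta=e^{-\kappa s}$. We write $\tilde O(\eta^a)$ for a number, vector or operator of norm at most $C(Ms)^C\eta^a$, and take $s\ge C\log M$ sufficiently large.

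The levels of an isolated double well at $a,a+s$ solve $g[G_E(0)\pm G_E(s)]=1$. Since $\partial_EG_E(0)=\mathcal N^{-2}$ at $E=0$, they are

$$
E_\alpha=-(-1)^\alpha\tau(s)+\tilde O(\eta^2),\qquad\alpha=0,1 . \tag{8}
$$

We call $\alpha$ the *flavour*. The eigenfunctions are $\phi_\alpha\propto(\mathsf H_0-E_\alpha)^{-1}(|a\rangle+(-1)^\alpha|a+s\rangle)$. Differentiating (6) in $E$ gives

$$
\Big\|\Big[\phi_\alpha-\tfrac{1}{\sqrt2}\big(\varphi_a+(-1)^\alpha\varphi_{a+s}\big)\Big](x,\cdot)\Big\|\le Cs\eta\,(1+u)\,e^{-(\kappa-C\eta)u}, \tag{9}
$$

where $u$ is the distance from $x$ to the nearer well.

Now put two fermions in the double well, with Hamiltonian $H_{\rm dw}$. Let $\omega=\phi_0\wedge\phi_1$ and $Q=1-|\omega\rangle\langle\omega|$. Two wells create at most two levels below $\gamma$, and $VW\ge0$. Hence $QH_{\rm dw}Q\ge\gamma/2$ on $\omega^\perp$. Define

$$
\chi=-V(QH_{\rm dw}Q)^{-1}QW\omega,\qquad U=V\langle\omega|W|\omega+\chi\rangle .
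$$

Projecting on $\omega$ and on $\omega^\perp$ shows that

$$
H_{\rm dw}(\omega+\chi)=(E_0+E_1+U)\,\omega . \tag{10}
$$

Let $D$ be the larger of the two particles' $x$-distances from $[a,a+s]$. We claim that, for a small fixed $\lambda$,

$$
e^{\lambda D}W\omega=\tilde O(\eta),\qquad e^{\lambda D}\chi=\tilde O(\eta),\qquad c\eta^2\le U=\tilde O(\eta^2). \tag{11}
$$

By (9), $\omega=-\varphi_a\wedge\varphi_{a+s}+\tilde O(\eta)$, even with the weight $e^{\lambda D}$. The first bound then follows from (7).

The second is a Combes–Thomas estimate [17]. The operator $QH_{\rm dw}Q+|\omega\rangle\langle\omega|$ is bounded below by $c$. Conjugating it by $e^{\lambda D}$ changes it by at most $C\lambda$, because hops change $D$ by at most one and $\|(e^{\pm\lambda D}-1)\omega\|\le C\lambda$. Its inverse is therefore bounded in the weighted norm.

The upper bound on $U$ follows from the first two bounds. For the lower bound, take the inner product of (10) with $\omega+\chi$:

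$$
U=\langle\chi|\mathsf H_1+\mathsf H_2|\chi\rangle+V\|W(\omega+\chi)\|^2\ge\tfrac\gamma2\|\chi\|^2+V\|W(\omega+\chi)\|^2\ge c\|W\omega\|^2 .
$$

With $k=\lfloor s/2\rfloor$, the amplitude of $\omega$ on the bond midway between the wells has modulus

$$
\mathcal N^2\,|G_0(k)G_0(s-k-1)-G_0(k+1)G_0(s-k)|+\tilde O(\eta^2).
$$

By (7) this is a positive constant times $\eta(e^\kappa-e^{-\kappa})[1+o(1)]$. This proves (11).

### The effective Hamiltonian

Line up $M$ double wells, labelled by consecutive integers $m$ that include $0$. Choose integers $r_m$, and separate the facing wells of $m$ and $m+1$ by $r_m+r_{m+1}$. Define the velocities

$$
v_m=\tau_0e^{-2\kappa r_m}.
$$

We require $M^{-1}\le v_m/U\le M$. By (11), every gap is then $2s+O(\log Ms)$.

Call this charge pattern $q$. Let $q'$ be obtained by moving the right well of $m=0$ to the right by $\delta\in\{1,2\}$ sites. The constant dropped from (4) is the same for $q$ and $q'$.

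Let $\phi_{m\alpha}$ be the orbitals of the isolated double wells, with a factor $(-1)^m$ included in $\phi_{m1}$. Define

$$
H_{\rm Hub}=-\frac12\sum_{m,\alpha}\sqrt{v_mv_{m+1}}\,(b^\dagger_{m\alpha}b_{m+1,\alpha}+\mathrm{h.c.})+U\sum_mn_{m0}n_{m1}. \tag{12}
$$

Let $H'_{\rm Hub}$ be the same chain with both bonds at $m=0$ removed.

**Lemma 1.** *Let $\xi$ be a normalized $N$-fermion state of the Hubbard chain with site $0$ empty. Let $\psi$ be obtained from it by replacing each orbital $(m,\alpha)$ with $\phi_{m\alpha}$. Then, for some $\nu>0$,*

$$
\langle\psi|e^{\mathrm iH(q')t}e^{-\mathrm iH(q)t}|\psi\rangle=\langle\xi|e^{\mathrm iH'_{\rm Hub}t}e^{-\mathrm iH_{\rm Hub}t}|\xi\rangle+\tilde O(\eta)+|t|\,\tilde O(\eta^{2+\nu}). \tag{13}
$$

*Proof.* Take $\nu=\min(1,\lambda/\kappa,\mu/\kappa)$. Steps 1–3 apply to both $q$ and $q'$, because (8)–(11) also hold at length $s+\delta$. We write $E_{m\alpha},\omega_m,\chi_m,U_m,D_m$ for the quantities of double well $m$.

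**Step 1: one particle.** By (7) and (9), the Gram matrix of the $\phi_{m\alpha}$ is $1+\tilde O(\eta^2)$, and

$$
(\mathsf H-E_{m\alpha})\phi_{m\alpha}=-g\sum_{\text{wells }a\notin m}\phi_{m\alpha}(a)|a\rangle=\tilde O(\eta^2). \tag{14}
$$

So $\mathsf H$ has at least $2M$ eigenvalues of size $\tilde O(\eta)$. It is a rank-$2M$ perturbation of $\mathsf H_0$, so the rest of its spectrum lies at or above $\gamma$.

Let $P_1$ project on these $2M$ levels. By (14), $(1-P_1)\phi_{m\alpha}=\tilde O(\eta^2)$. Symmetric orthonormalization of the $P_1\phi_{m\alpha}$ gives a basis $w_{m\alpha}=\phi_{m\alpha}+\tilde O(\eta^2)$. Since $\mathsf HP_1=\tilde O(\eta)$, the matrix of $\mathsf H$ in this basis differs from $\langle\phi_{m\alpha}|\mathsf H|\phi_{m'\beta}\rangle$ by $\tilde O(\eta^3)$.

Evaluate these matrix elements using (14) and (9). Up to $\tilde O(\eta^3)$, only the diagonal energies $E_{m\alpha}$ and the hops between adjacent double wells remain. Each hop is $\pm\tau(r)/2$, where $r$ is the gap. The flavour-conserving hops have the minus sign. For $q$, Eq. (7) shows that they equal $-\frac12\sqrt{v_mv_{m+1}}+\tilde O(\eta^{2+\nu})$. For $q'$ the same holds away from $m=0$.

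**Step 2: two and three particles.** Let $P_k$ project on antisymmetric $k$-particle states with every particle in the range of $P_1$. For $k\le3$ its rank is polynomial in $M$, so it suffices to prove $\tilde O$ bounds on basis vectors. Put

$$
\bar\omega_m=w_{m0}\wedge w_{m1},\qquad
\Theta=(1-P_2)\sum_m|\chi_m\rangle\langle\bar\omega_m|,\qquad
\hat U=\sum_mU_m|\bar\omega_m\rangle\langle\bar\omega_m| .
$$

Let $H^{(2)}$ be the two-particle Hamiltonian of the whole array. We claim

$$
\begin{aligned}
&\Theta=\tilde O(\eta),\qquad WP_2=\tilde O(\eta),\qquad W_{23}\Theta_{12}P_3=\tilde O(\eta^{1+\nu}),\\
&\Delta:=H^{(2)}\Theta+VWP_2-\hat U=\tilde O(\eta^{1+\nu}),\qquad P_2\Delta=\tilde O(\eta^{2+\nu}).
\end{aligned}\tag{15}
$$

We use four facts, which follow from (7), (9) and (11).

- (i) $\bar\omega_m=\pm\omega_m+\tilde O(\eta^2)$. We choose the signs of $\omega_m$ and $\chi_m$ so that the plus sign holds.
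- (ii) $W(w_{m\alpha}\wedge w_{m'\beta})=\tilde O(\eta^2)$ for $m\ne m'$.
- (iii) The parts of $\chi_m$ and $W\omega_m$ with $D_m>s/2$ are $\tilde O(\eta^{1+\nu})$, after halving $\nu$.
- (iv) For $m'\ne m$, the part of $w_{m'\alpha}$ within $x$-distance $s+1$ of double well $m$ is $\tilde O(\eta)$.

The first two bounds in (15) are immediate. Since $\chi_m\perp\omega_m$, facts (i), (iii) and (iv) give $P_2\chi_m=\tilde O(\eta^{1+\nu})$.

On a three-particle basis vector, $\Theta_{12}$ gives zero unless some double well $m$ is full. The Pauli principle then puts particle 3 in another double well. The projector $W_{23}$ forces it next to particle 2, so (iii) and (iv) give the third bound.

By (iii), the wells outside $m$ act on $\chi_m$ with norm $\tilde O(\eta^{1+\nu})$. By (10), $H_{\rm dw}\chi_m+VW\omega_m=U_m\omega_m$. Together with (i) and (ii), this bounds $\Delta$.

Finally, $P_2$ commutes with the free Hamiltonian and $P_2\Theta=0$, so $P_2\Delta=VP_2W(\Theta+P_2)-\hat U$. Its diagonal element on $\bar\omega_m$ is $\tilde O(\eta^{2+\nu})$ by the definition of $U_m$. Its elements between different $\bar\omega_m$ are $\tilde O(\eta^{2+\nu})$ by (iii). Its elements involving a pair in two different double wells are $\tilde O(\eta^3)$ by (ii). This proves (15).

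**Step 3: $N$ particles.** Write $P=P_N$, and let $H$ be the $N$-particle Hamiltonian. Set

$$
H_{\rm eff}=\Big(\sum_i\mathsf H_i+\sum_{i<j}\hat U_{ij}\Big)P=\tilde O(\eta),\qquad
\mathcal J=\Big(1+\sum_{i<j}\Theta_{ij}\Big)P .
$$

Expanding $\mathcal R=H\mathcal J-\mathcal JH_{\rm eff}$ gives

$$
\mathcal R=\sum_{i<j}\Big[\Delta_{ij}+\sum_{k\ne i,j}\mathsf H_k\Theta_{ij}+V\!\!\sum_{\substack{k<l\\(k,l)\ne(i,j)}}\!\!W_{kl}\Theta_{ij}-\Theta_{ij}H_{\rm eff}\Big]P .
$$

The terms with $\mathsf H_k$, with $H_{\rm eff}$, or with $\{k,l\}$ disjoint from $\{i,j\}$ are $\tilde O(\eta^2)$. They are annihilated by $P$ on the left, because $P_2\Theta=0$.

The terms in which $\{k,l\}$ overlaps $\{i,j\}$ are $\tilde O(\eta^{1+\nu})$. Multiplying them by $P$ gains a factor $\|PW_{kl}\|=\tilde O(\eta)$, because $W_{kl}^2=W_{kl}$. Hence

$$
\mathcal R=\tilde O(\eta^{1+\nu}),\qquad P\mathcal R=\tilde O(\eta^{2+\nu}).
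$$

Let $\bar P=1-P$. Since $VW\ge0$, Step 1 gives $\bar PH\bar P\ge\gamma/2$ on the range of $\bar P$. Also $PH\bar P=VPW\bar P=\tilde O(\eta)$. With $Z=(\bar PH\bar P)^{-1}\bar P\mathcal R$,

$$
H(\mathcal J-Z)-(\mathcal J-Z)H_{\rm eff}=P\mathcal R-PHZ+ZH_{\rm eff}=\tilde O(\eta^{2+\nu}).
$$

Since $\mathcal J-Z=P+\tilde O(\eta)$, Duhamel's formula yields

$$
e^{-\mathrm iHt}P=e^{-\mathrm iH_{\rm eff}t}P+\tilde O(\eta)+|t|\,\tilde O(\eta^{2+\nu}). \tag{16}
$$

**Step 4: removing detuned hops.** Write $H_{\rm eff}=H_E+H_{\rm res}+H_{\rm off}+\tilde O(\eta^{2+\nu})$. Here $H_E=\sum E_{m\alpha}n_{m\alpha}$. The term $H_{\rm off}$ contains the hops between orbitals of unequal energy, and $H_{\rm res}$ contains the other hops and the interaction. Both are $\tilde O(\eta^2)$.

By (7) and (8), unequal energies differ by at least $c\eta$. Dividing each detuned hop by its energy difference gives a one-body operator $\Omega=\tilde O(\eta)$ with $[H_E,\Omega]=H_{\rm off}$. Then

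$$
(H_E+H_{\rm res}+H_{\rm off})(1-\Omega)-(1-\Omega)(H_E+H_{\rm res})=\tilde O(\eta^3).
$$

Thus $H_{\rm off}$ can be dropped within the error of (16).

For $q$, the detuned hops are those that change flavour, so $H_{\rm res}=H_{\rm Hub}$. For $q'$, both levels at $m=0$ are detuned from all others. That site stays empty, and $H_{\rm res}$ acts as $H'_{\rm Hub}$.

In both evolutions $H_E$ acts as $E_0N_0+E_1N_1$, where $N_\alpha$ is the number of fermions of flavour $\alpha$. This commutes with both Hubbard Hamiltonians and cancels from the echo. For $m\neq0$, the orbitals $w_{m\alpha}$ of both patterns equal $\phi_{m\alpha}+\tilde O(\eta^2)$. This gives (13). ∎

## V. Collisions as Quantum Gates

In this section the smallest velocity is set to $1$ and the largest is $\Lambda$. Define a travel-time coordinate by $X_0=0$ and $X_{m+1}-X_m=\frac12(v_m^{-1}+v_{m+1}^{-1})$.

Let $f(u)\propto(1-u^2)^4$ on $[-1,1]$ and $f=0$ elsewhere, with $\int f^2=1$. We use $n$ right-moving and $n$ left-moving packets of duration $\ell\ge Cn$:

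$$
R_i(m,t)=\frac{\mathrm i^m}{\sqrt{\ell v_m}}f\Big(\frac{X_m-t}{\ell}+a_i\Big),\qquad
L_j(m,t)=\frac{(-\mathrm i)^m}{\sqrt{\ell v_m}}f\Big(\frac{X_m+t}{\ell}-a_j\Big), \tag{17}
$$

with $a_i=20(2ni^2+i)$. The intervals of length $1/v_m$ centred on the $X_m$ tile the line. Each packet's squared norm is therefore a Riemann sum equal to $1+O(1/\ell)$.

Packets $R_i$ and $L_j$ meet at position $X_{ij}=(a_j-a_i)\ell/2$ and time $t_{ij}=(a_i+a_j)\ell/2$. Both are multiples of $10\ell$. For $i\ne j$, the number

$$
(a_j-a_i)/20=(j-i)[2n(i+j)+1]
$$

determines $j-i$ by reduction modulo $2n$, and then determines $i+j$. So each collision with $i\ne j$ has its own location. The collisions $(i,i)$ all occur at $X=0$. It also follows that only $(i,j)$ and $(j,i)$ are simultaneous.

Assigning velocities site by site outwards from $m=0$, we can give each zone $|X-10k\ell|\le4\ell$, $k\in\mathbb Z$, any chosen constant velocity, with at most one jump between successive zones. The chain extends to $|X|\approx(a_n+5)\ell$, so $M\le Cn^3\Lambda\ell$.

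When the packets are disjoint, let $|\zeta;t\rangle$ be the state with one fermion in each packet. Here $\zeta\in(\mathbb C^2)^{\otimes2n}$ is the normalized flavour state, and flavours and creation operators are ordered from left to right. Let $\Pi_{\rm t}$ and $\Pi_{\rm s}$ be the triplet and singlet projectors.

**Lemma 2.** *Let $T=(a_n+2)\ell$. Let $\mathcal S$ be the circuit in which collision $(i,j)$ acts on flavours $n-i+j$ and $n-i+j+1$ as*

$$
S(v)=-(\Pi_{\rm t}+e^{\mathrm i\theta}\Pi_{\rm s}),\qquad\theta=2\arctan(2v/U), \tag{18}
$$

*where $v$ is the velocity of its zone. Then*

$$
\big\|e^{-\mathrm iH_{\rm Hub}T}|\zeta;0\rangle-|\mathcal S\zeta;T\rangle\big\|\le Cn^4\sqrt{\Lambda/\ell}. \tag{19}
$$

*The same holds for $H'_{\rm Hub}$, with the circuit $\mathcal S'$ in which every gate $(i,i)$ is replaced by the identity.*

*Proof.* We construct an approximate solution and bound its residual under $\mathrm i\partial_t-H_{\rm Hub}$.

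*One packet.* Write $R_i=\mathrm i^mv_m^{-1/2}\mathcal F(X_m)$. Its residual is

$$
\mathrm i^{m+1}v_m^{-1/2}\Big\{\frac{v_m}{2}\big[\mathcal F(X_{m+1})-\mathcal F(X_{m-1})\big]-\mathcal F'(X_m)\Big\}.
$$

Where the velocity is locally constant, the braces are $O(\ell^{-7/2})$. At the $O(1)$ sites of the packet next to a jump, they are $O(v_m\ell^{-3/2})$. The residual therefore has norm at most $C\Lambda^{1/2}\ell^{-3/2}$. The same holds for $L_j$. In particular, the hopping $\sqrt{v_mv_{m+1}}$ causes no reflection at leading order.

*A collision.* During $|t-t_{ij}|\le2\ell$, both packets lie inside one zone. For $m\le m'$ take the two-flavour wave function

$$
\Phi(m,m')=R_i(m)L_j(m')\,\zeta+L_j(m)R_i(m')\,S(v)\zeta ,
$$

and extend it by antisymmetry. At the start of this time window only the first term is present. At the end only the second is.

The triplet part is an antisymmetrized product and does not feel $U$. For the singlet part, the residual at $m<m'$ consists of one-packet residuals. On the diagonal,

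$$
(H_{\rm Hub}\Phi)(m,m)=-v[\Phi(m-1,m)+\Phi(m,m+1)]+U\Phi(m,m).
$$

Freeze the envelopes at site $m$ and put $z=-e^{\mathrm i\theta}$. The right-hand side becomes

$$
R_i(m)L_j(m)\,[-2\mathrm iv(z-1)+U(1+z)],
$$

which vanishes because $z=-(U+2\mathrm iv)/(U-2\mathrm iv)$. The remaining terms contain an envelope derivative. They are $O(v^{-1}\ell^{-2})$ on $O(v\ell)$ sites, so their norm is $O(\ell^{-3/2})$.

*The cut.* For $H'_{\rm Hub}$, in the window of collision $(i,i)$, use $R_i-L_i$ on $m<0$ and $L_i-R_i$ on $m>0$. Both vanish at $m=0$ because $f$ is even, so the cut adds no residual. Each particle reflects with a factor $-1$ and keeps its place in the flavour order. The gate is the identity. No packet touches site $0$ at any other time.

*All particles.* At each time the packets form isolated singles and at most two colliding pairs, separated by many empty sites. The Hamiltonian acts additively on these groups. The product of the above wave functions is continuous in time, and the product of their norms is bounded by $C$. Its residual is at most $Cn\Lambda^{1/2}\ell^{-3/2}$. Integrating over $T\le Cn^3\ell$ proves (19).

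Before meeting $L_j$, the packet $R_i$ has $n-i$ right-movers and $j-1$ left-movers on its left. This gives the stated position of the gate. ∎

## VI. Quantum Quench Protocol and Readout

We now prove hardness. Take a circuit of $k_0$ Hadamard, $T$ and CNOT gates acting on $|0\cdots0\rangle$. It accepts when its first qubit is found in $|0\rangle$.

**Compile.** Up to a phase, $S(v)=e^{-\mathrm i\theta\,\mathrm{SWAP}/2}$. Moreover,

$$
\|S(v)+1\|\le4v/U,\qquad\|S(v)+\mathrm{SWAP}\|\le U/v . \tag{20}
$$

The available velocities form a geometric sequence of fixed ratio $e^{2\kappa}$. We can therefore choose $v_{\rm gate}$ with $\theta$ within a constant factor of $\epsilon^2/k_0$.

A CNOT is a product of two $\sqrt{\mathrm{SWAP}}$ gates and single-qubit rotations [18]. The circuit is thus a product of $O(k_0)$ gates $e^{-\mathrm i\vartheta\,\mathrm{SWAP}}$ and $e^{-\mathrm i\vartheta|u\rangle\langle u|}$, with $|u\rangle\in\{|0\rangle,|+\rangle\}$ and $0\le\vartheta<2\pi$. Rounding each $\vartheta$ to a multiple of $\theta/2$ costs $O(k_0\theta)$ in total.

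Gates of the first kind are then powers of $S(v_{\rm gate})$. For the second kind, apply $S(v_{\rm gate})$ repeatedly between the qubit and fresh ancillas in $|u\rangle$, as in Refs. [14,15]. Each step obeys

$$
\langle u|e^{-\mathrm i\theta\,\mathrm{SWAP}/2}|u\rangle_{\rm anc}=\cos\tfrac\theta2-\mathrm i\sin\tfrac\theta2\,|u\rangle\langle u|=e^{-\mathrm i\theta|u\rangle\langle u|/2}+O(\theta^2).
$$

There are $O(k_0/\theta)$ steps. The component with all ancillas unchanged is therefore within $O(k_0\theta)$ of the ideal normalized output. The full state is within $O(\sqrt{k_0\theta})=O(\epsilon)$ of it.

After routing with SWAP gates, we have a nearest-neighbour circuit of $k_1$ gates, each $S(v_{\rm gate})$ or SWAP. It acts on a product state of $n_1$ qubits. Both $k_1$ and $n_1$ are polynomial in the input circuit size and $1/\epsilon$.

**Lay out.** Choose an even $n\ge k_1+n_1+2$. Label the flavours of the left half by $1,\dots,n$, counting outwards from the centre. Put the circuit's qubits at labels $2,\dots,n_1+1$, with the output at label $2$. Set all other flavours to $|0\rangle$.

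The gates of $\mathcal S$ may be ordered by $j$ and then by $i$, since this preserves the order of any two gates that share a flavour. Row $j$ contains the central gate $(j,j)$. It is followed by one gate on labels $(k,k+1)$ for each $k\le n-j$.

In row $j\le k_1$, use one of these gates to apply gate $j$ of the compiled circuit. In row $n-1$, swap labels $1$ and $2$. Give all SWAP zones and the central zone a velocity $v_{\rm fast}$ of order $Un^2/\epsilon$. Give all unused zones a velocity $v_{\rm slow}$ of order $U\epsilon/n^2$. By (20), treating these gates as $-\mathrm{SWAP}$ and $-1$ costs $O(\epsilon)$.

The circuits $\mathcal S$ and $\mathcal S'$ differ only in the central gates, which are $-\mathrm{SWAP}$ and $1$ respectively. The first $n-1$ central gates act on $|00\rangle$. The last acts on the output qubit and a flavour $|0\rangle$. The echo is thus a swap test [19]:

$$
\langle\mathcal S'\zeta|\mathcal S\zeta\rangle=(-1)^n\,\mathrm{Tr}\big[\mathrm{SWAP}\,(\rho_{\rm out}\otimes|0\rangle\langle0|)\big]+O(\epsilon)=p_{\rm acc}+O(\epsilon). \tag{21}
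$$

**Choose the scales.** The ratio $\Lambda$ is polynomially bounded. Choose $\ell$ of order $n^8\Lambda/\epsilon^2$, so that (19) is $O(\epsilon)$. The bounds on $n$, $\Lambda$, $\ell$ and $M$ do not depend on $s$, and $M^{-1}\le v_m/U\le M$ holds.

In the original units, the time $t$ is $T$ divided by the smallest velocity. By (11), $t=\tilde O(\eta^{-2})$. The error in Lemma 1 is then $\tilde O(\eta^\nu)$. It is at most $\epsilon$ for $s=\lceil C\log(M/\epsilon)\rceil$, with $M$ replaced by its upper bound and $C$ large. For this $s$, the time $t$ is polynomial. Rounding it to an integer changes the Hubbard echo by $\tilde O(\eta^2)$.

**Initialise.** Since $\zeta$ is a product state, the state $\psi$ of Lemma 1 built from $|\zeta;0\rangle$ is a Slater determinant.

The orbitals $\phi_{m\alpha}$ decay exponentially in every direction, because $E_\alpha$ lies a fixed distance below the spectrum of $\mathsf H_0$. Cut them off at distance $s/2$ from their double wells and normalize the packets. This costs $O(\epsilon)$ when $C$ is large, and it gives the fermions disjoint supports.

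The numbers $\kappa,\tau_0,U$ and the orbitals come from isolated eigenvalues and gapped resolvents of one- and two-particle operators. Truncation to polynomial-size boxes computes them to the required inverse-polynomial accuracy in polynomial time.

The $N$-particle Hamiltonians have norm at most $CN$ and move one particle by one site at a time. By Taylor expansion, the lattice can be cut to a box with a margin of $C[Nt+\log(1/\epsilon)]$ around the initial state, at cost $O(\epsilon)$. Charges beyond this margin have no effect at that accuracy. We use one of them to satisfy $\prod_jq_j=(-1)^N$.

Let $F$ contain every site except the two at which $q$ and $q'$ differ. The parity constraint leaves exactly these two patterns in the average (5).

**Evolve and measure.** For $\delta=1$, the two free sites are the ends of a link $b$. Equations (5), (13), (19) and (21) give

$$
\langle\hat\sigma^z_b(t)\rangle=\mathrm{Re}\,\langle\psi|e^{\mathrm iH(q')t}e^{-\mathrm iH(q)t}|\psi\rangle=p_{\rm acc}+O(\epsilon).
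$$

For $\delta=2$, the free sites are joined by two links $b,b'$ whose common site lies in $F$. Each single-link expectation vanishes, so the same echo equals $\langle\hat\sigma^z_b(t)\hat\sigma^z_{b'}(t)\rangle_c$.

Rescaling $\epsilon$ proves (3). Applying it to a circuit with amplified acceptance gap proves $\mathsf{BQP}$-hardness of the decision problem. ∎

## VII. Discussion

We have classified the gauge-field correlator problem of the model (1) for all couplings and in all dimensions. Unless $\mathsf{BPP}=\mathsf{BQP}$, the free and trivial limits are the only couplings at which a polynomial-time classical algorithm exists. An arbitrarily weak fixed interaction is enough for universality. Given the initial wave packets, the Ramsey sequence of Ref. [2] runs any quantum computation with one static binary potential, two impurity spins and $O(\epsilon^{-2})$ repetitions.

For $d=1$, Eq. (1) is a translation-invariant nearest-neighbour chain of four-level sites, compared with ten levels in Ref. [9], although our input is not a product state. By the Jordan–Wigner transformation, the Loschmidt echo of the XXZ chain in a field with two fixed distinct values is also $\mathsf{BQP}$-complete, at every nonzero anisotropy.

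The result is a worst-case statement. The hard instances have dilute fermions and an atypical charge pattern, so they are consistent with localization for typical charges. We do not prove hardness for the particular quench with $F=\emptyset$ and a half-filled Fermi sea, and that case remains open. The polynomial overhead is large, its degree depends on the couplings, and we have not considered noise.
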